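\documentclass[11pt, a4paper, notitlepage]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cnd}{Condition}[section]

\newcommand{\infint}{\int_{-\infty}^{\infty}}
\newcommand{\Log}{\operatorname{Log}}
\def\ex{{\rm E\,}}

\begin{document}
\title{A short proof of the risk bound for the spectral estimator of
the density of a L\'evy measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A L\'evy process with finite jump activity is observed at $n$
equidistant times. Gugushvili (2008) constructed a spectral estimator
of its L\'evy density and showed that the mean integrated square error
is of order at most $(\log n)^{-\beta},$ uniformly over a class of
symmetric densities of smoothness $\beta.$ We give a short proof of
this theorem, for the same estimator and the same tuning parameters.
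It rests on the fundamental theorem of calculus, the Cauchy--Schwarz
inequality and Parseval's identity, and uses no empirical process
theory or concentration inequality. The symmetry assumption and one of
the two smoothness assumptions are not needed.
\end{abstract}

\section{Introduction}

A L\'evy process with finitely many jumps on bounded time intervals is
the sum of a linear drift, a multiple of a Brownian motion and an
independent compound Poisson process, see e.g.\ \cite{sato}. Suppose
that its L\'evy measure has a density $\rho$ of total mass $\lambda.$
The increments $X_1,\ldots,X_n$ over consecutive unit intervals are
then independent copies of a random variable $X$ with characteristic
function $\phi_X=e^{\psi},$ where
\begin{equation}
\label{lk}
\psi(t)=p(t)+\phi_{\rho}(t),\qquad
p(t)=i\gamma t-\lambda-\frac{\sigma^2t^2}{2},
\end{equation}
and $\phi_{\rho}(t)=\int e^{itx}\rho(x)dx.$ The statistical problem is
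to recover the triplet $(\gamma,\sigma^2,\rho)$ from these increments.

For compound Poisson processes this is the decompounding problem, see
\cite{bugr,vanes,coca,duval}, while general L\'evy processes are
treated in \cite{neumann}. The spectral approach to the model
\eqref{lk} is due to Belomestny and Rei\ss{} \cite{br06}, who worked
with option prices; their survey \cite{br15} covers direct
observations too. One estimates $\psi,$ reads off the polynomial $p$
at high frequencies, where $\phi_{\rho}$ is small, and applies Fourier
inversion to what remains. Gugushvili \cite{gug08} carried this out
for the sample $X_1,\ldots,X_n.$ His main result, Theorem 3.1 of
\cite{gug08}, bounds the mean integrated square error of the resulting
estimator of $\rho$ by a multiple of $(\log n)^{-\beta}.$ The same
rate at a fixed point is obtained in \cite{gug12}, for a different
estimator and under stronger moment conditions.

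The proof in \cite{gug08} depends on four preliminary theorems and a
lemma. One theorem controls the empirical characteristic function
uniformly on an interval, by entropy bounds and a maximal inequality,
following \cite{matias}. The lemma shows that the truncation in the
estimator is inactive with high probability. This is where symmetry of
$\rho$ is used, to control winding around the origin. The other three
theorems give rates for $\sigma^2,$ $\lambda$ and $\gamma,$ each by
splitting the sample space and linearising a logarithm, and these
steps are then repeated for $\rho.$ Related work also relies on
maximal inequalities for empirical processes
\cite{neumann,gug12,coca} or on exponential inequalities
\cite{vanes,duval}.

The proof given here replaces all of this by two pathwise
inequalities. The first bounds the error in $\psi$ by a single random
variable, the total variation of the error of the empirical
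characteristic function, times a deterministic factor. It holds on the
whole sample space, and the second moment of that variable is
estimated by the variance of a sample mean. Truncation is treated as a
contraction that fixes $\psi,$ so we never ask whether it is active
and never count turns around the origin. The second inequality bounds
the error in the whole polynomial $p$ at once, so the rates for its
coefficients become a by-product instead of a prerequisite.

The estimators, and the use of weights that reproduce the coefficients
of $p,$ belong to \cite{br06,gug08}. Bounding a supremum by the
integral of a derivative is the simplest Sobolev inequality, familiar
for exponential sums from Gallagher's proof of the large sieve
\cite{gallagher}. The comparison with the principal branch of the
logarithm near $1$ is standard, see \cite{vanes,coca}. So is the fact
that projection onto a convex set containing the target cannot
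increase the error, cf.\ Lemma 2.1 of \cite{duval}. Our contribution
is to combine these devices so that nothing else is required. No
result of the papers above is used, and the lower bounds of
\cite{gug08} are not revisited.

Section \ref{parameters} contains the conditions and the estimators of
$\sigma^2,$ $\lambda$ and $\gamma.$ The estimator of $\rho$ and the
main theorem are stated in Section \ref{density}, and Section
\ref{proofs} is devoted to the proofs.

\section{Estimation of $\sigma,\lambda$ and $\gamma$}
\label{parameters}

Fix positive numbers $\beta,\Gamma,\Sigma,\Lambda$ and $K.$ We begin
with the class of triplets, which for the moment carries no smoothness
requirement.

\begin{cnd}
\label{cndtriplet}
The triplet $(\gamma,\sigma^2,\rho)$ lies in the class $\mathcal{T}$
defined by
\begin{equation*}
|\gamma|\leq\Gamma,\qquad 0\leq\sigma\leq\Sigma,\qquad
\rho=\lambda f,\qquad 0<\lambda\leq\Lambda,
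\end{equation*}
where $f$ is a probability density with $\int x^2f(x)dx\leq K.$
\end{cnd}

On $\mathcal{T}$ the second moment of $X$ is uniformly bounded:
\begin{equation}
\label{moment}
\ex[X^2]=\sigma^2+\int x^2\rho(x)dx
+\Bigl(\gamma+\int x\rho(x)dx\Bigr)^2
\leq\Sigma^2+\Lambda K+(\Gamma+\Lambda\sqrt{K})^2.
\end{equation}
The next two conditions cover all bandwidths, truncation levels and
kernels admitted in Conditions 2.4--2.8 of \cite{gug08}.

\begin{cnd}
\label{cndtuning}
The bandwidth is $h=(\eta\log n)^{-1/2}$ with $0<\eta<\Sigma^{-2}.$
The truncation level is $M_n=m_nh^{-2},$ where $0<m_n\to\infty$ and
$m_n=O(\log n).$
\end{cnd}

\begin{cnd}
\label{cndkernels}
The functions $u,v,w:[-1,1]\to\mathbb{R}$ are continuous, are
$O(|t|^{\beta})$ as $t\to0,$ and satisfy
\begin{gather*}
\int_{-1}^1u(t)dt=-1,\qquad \int_{-1}^1t^2u(t)dt=0,\qquad
\int_{-1}^1tw(t)dt=1,\\
\int_{-1}^1v(t)dt=0,\qquad \int_{-1}^1t^2v(t)dt=-2.
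\end{gather*}
\end{cnd}

In particular, there is a constant $\kappa$ such that
\begin{equation}
\label{kappa}
|u(t)|+|v(t)|+|w(t)|\leq\kappa|t|^{\beta},\qquad |t|\leq1.
\end{equation}

Put $I=[-1/h,1/h]$ and $\phi_{emp}(t)=n^{-1}\sum_{j=1}^ne^{itX_j}.$
If $\phi_{emp}$ has no zero in $I,$ its distinguished logarithm
$\Log\phi_{emp}$ is the unique continuous function on $I$ that
vanishes at $0$ and whose exponential is $\phi_{emp}.$ Let
\begin{equation*}
Q_n=\{z\in\mathbb{C}:|\Re z|\leq M_n,\ |\Im z|\leq M_n\},
\end{equation*}
and let $\tau:\mathbb{C}\to Q_n$ apply the map
$x\mapsto\max\{\min\{M_n,x\},-M_n\}$ to the real and to the imaginary
part. Thus $\tau$ is $1$-Lipschitz and fixes every point of $Q_n.$ The
exponent $\psi$ is estimated by
\begin{equation*}
\hat{\psi}(t)=\tau(\Log\phi_{emp}(t)),\qquad t\in I.
\end{equation*}
If $\phi_{emp}$ has a zero in $I,$ we allow $\hat{\psi}$ to be any
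measurable function with values in $Q_n.$ One such choice, suggested
in \cite{gug08}, keeps the truncated $\log|\phi_{emp}|$ as the real
part and takes zero as the imaginary part. In this notation the
estimators of \cite{gug08} are
\begin{equation}
\label{estimators}
\begin{gathered}
\tilde{\lambda}_n=h\int_I\Re\hat{\psi}(t)\,u(ht)dt,\qquad
\tilde{\gamma}_n=h^2\int_I\Im\hat{\psi}(t)\,w(ht)dt,\\
\tilde{\sigma}_n^2=h^3\int_I\Re\hat{\psi}(t)\,v(ht)dt.
\end{gathered}
\end{equation}

Below, $\lesssim$ denotes an inequality up to a factor that depends
neither on $n\geq3$ nor on the triplet. The following result contains
Theorems 2.1, 2.2 and 2.4 of \cite{gug08}, the last without its
symmetry assumption. It is not needed for the main theorem.

\begin{thm}
\label{thm-par}
Assume Conditions \ref{cndtriplet}--\ref{cndkernels} and let $L>0.$
Uniformly over the triplets in $\mathcal{T}$ with
$\int|t|^{\beta}|\phi_f(t)|dt\leq L,$
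\begin{gather*}
\ex[(\tilde{\lambda}_n-\lambda)^2]\lesssim(\log n)^{-\beta-1},\qquad
\ex[(\tilde{\gamma}_n-\gamma)^2]\lesssim(\log n)^{-\beta-2},\\
\ex[(\tilde{\sigma}_n^2-\sigma^2)^2]\lesssim(\log n)^{-\beta-3}.
\end{gather*}
\end{thm}

\section{Estimation of $\rho$}
\label{density}

By \eqref{lk} we have $\phi_{\rho}=\psi-p.$ Substituting estimates for
both terms and inverting the Fourier transform on $I$ leads to
\begin{equation}
\label{rhohat}
\hat{\rho}_n(x)=\frac{1}{2\pi}\int_Ie^{-itx}
\bigl(\hat{\psi}(t)-\hat{p}(t)\bigr)dt,\qquad
\hat{p}(t)=i\tilde{\gamma}_nt-\tilde{\lambda}_n
-\frac{\tilde{\sigma}_n^2t^2}{2}.
\end{equation}
This is the estimator $\hat{\rho}_n$ of \cite{gug08}, with its five
terms gathered under one integral. The sinc kernel prescribed there
does not appear, because its rescaled Fourier transform equals $1$ on
$I.$ The risk is
\begin{equation*}
\operatorname{MISE}[\hat{\rho}_n]
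=\ex\left[\infint|\hat{\rho}_n(x)-\rho(x)|^2dx\right].
\end{equation*}

\begin{thm}
\label{thm-main}
Assume Conditions \ref{cndtriplet}--\ref{cndkernels}. For $C>0$ let
$\mathcal{T}_C$ consist of the triplets in $\mathcal{T}$ with
\begin{equation}
\label{sobolev}
\infint|t|^{2\beta}|\phi_f(t)|^2dt\leq C.
\end{equation}
Then
\begin{equation*}
\sup_{\mathcal{T}_C}\operatorname{MISE}[\hat{\rho}_n]
\lesssim(\log n)^{-\beta}.
\end{equation*}
\end{thm}

Theorem 3.1 of \cite{gug08} is this bound on the subclass of
$\mathcal{T}_C$ where, in addition, $\sigma>0,$ $\rho$ is symmetric
and $\int|t|^{\beta}|\phi_f(t)|dt\leq L.$ Theorem 3.2 of that paper,
on a fixed and possibly asymmetric $\rho,$ follows as well, it being
understood that the number $\Sigma$ in the bandwidth condition is an
upper bound for $\sigma.$

\section{Proofs}
\label{proofs}

Conditions \ref{cndtriplet}--\ref{cndkernels} are in force throughout.
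All the probability needed is in the first lemma.

\begin{lem}
\label{lem-psi}
Let $\varepsilon=(1-\eta\Sigma^2)/2>0.$ There is a random variable
$R_n$ such that $|\hat{\psi}(t)-\psi(t)|\leq R_n$ for all $t\in I$ and
$\ex[R_n^2]\lesssim n^{-\varepsilon}.$
\end{lem}

\begin{proof}
By \eqref{lk}, on $I$ we have
\begin{equation*}
|\psi|\leq\frac{\Gamma}{h}+2\Lambda+\frac{\Sigma^2}{2h^2},\qquad
|\phi_X|\geq e^{-2\Lambda-\Sigma^2/(2h^2)}.
\end{equation*}
Since $m_n\to\infty,$ there is an $n_0,$ independent of the triplet,
such that $M_n\geq1$ and $\psi(I)\subset Q_n$ for $n\geq n_0.$ For the
finitely many smaller $n$ a constant $R_n$ will do, so let
$n\geq n_0.$

The function $Z=\phi_{emp}-\phi_X$ is continuously differentiable,
with $Z(0)=0$ and $|Z(-t)|=|Z(t)|.$ Hence the ratio
$r=\phi_{emp}/\phi_X$ satisfies
\begin{equation*}
|r(t)-1|\leq D:=e^{2\Lambda+\Sigma^2/(2h^2)}\int_0^{1/h}|Z'(s)|ds,
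\qquad t\in I.
\end{equation*}
Now $Z'(s)$ is the centred sample mean of the variables
$iX_je^{isX_j},$ so that $\ex[|Z'(s)|^2]\leq\ex[X^2]/n.$ By the
Cauchy--Schwarz inequality and \eqref{moment},
\begin{equation}
\label{dbound}
\ex[D^2]\leq e^{4\Lambda+\Sigma^2/h^2}\,\frac{\ex[X^2]}{nh^2}
\lesssim n^{-2\varepsilon}\log n.
\end{equation}

If $D\leq1/2,$ then $r$ takes its values in the disc $|z-1|\leq1/2,$
on which the principal logarithm is $2$-Lipschitz. The function
$\psi+\log r$ is continuous, vanishes at $0$ and has exponential
$\phi_{emp},$ so it equals $\Log\phi_{emp}.$ Therefore
\begin{equation*}
|\hat{\psi}-\psi|=|\tau(\psi+\log r)-\tau(\psi)|\leq|\log r|\leq2D.
\end{equation*}
If $D>1/2,$ then $|\hat{\psi}-\psi|\leq3M_n\leq6M_nD,$ because both
functions take their values in $Q_n.$ In either case we may take
$R_n=6M_nD,$ and the claim follows from \eqref{dbound} and
$M_n\lesssim(\log n)^2.$
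\end{proof}

The second lemma is deterministic.

\begin{lem}
\label{lem-p}
We have
\begin{equation*}
|\tilde{\lambda}_n-\lambda|+\frac{|\tilde{\gamma}_n-\gamma|}{h}
+\frac{|\tilde{\sigma}_n^2-\sigma^2|}{h^2}
\leq2\kappa R_n+\kappa h^{\beta+1}\int_I|t|^{\beta}|\phi_{\rho}(t)|dt.
\end{equation*}
\end{lem}

\begin{proof}
By Condition \ref{cndkernels}, the formulae \eqref{estimators} with
$p$ in place of $\hat{\psi}$ give exactly $\lambda,$ $\gamma$ and
$\sigma^2.$ Subtracting and using \eqref{kappa}, we see that the
left-hand side is at most
\begin{equation*}
\kappa h\int_I|ht|^{\beta}|\hat{\psi}(t)-p(t)|dt.
\end{equation*}
It remains to note that $|\hat{\psi}-p|\leq R_n+|\phi_{\rho}|$ and
$|ht|\leq1$ on $I,$ and that $I$ has length $2/h.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
On $I$ the difference $|\hat{p}-p|$ is bounded by the left-hand side
in Lemma \ref{lem-p}. Moreover,
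$\int_I|t|^{\beta}|\phi_{\rho}(t)|dt\leq\Lambda\sqrt{2C/h}$ by the
Cauchy--Schwarz inequality and \eqref{sobolev}. Consequently, on $I,$
\begin{equation*}
|\hat{\psi}-\hat{p}-\phi_{\rho}|
\leq|\hat{\psi}-\psi|+|\hat{p}-p|
\leq(1+2\kappa)R_n+\kappa\Lambda\sqrt{2C}\,h^{\beta+1/2}.
\end{equation*}
Outside $I$ we have $|ht|>1,$ so \eqref{sobolev} gives
$\int_{\mathbb{R}\setminus I}|\phi_{\rho}(t)|^2dt
\leq\Lambda^2Ch^{2\beta}.$ In particular $\phi_{\rho},$ being bounded,
is square integrable, and Parseval's identity yields
\begin{align*}
2\pi\infint|\hat{\rho}_n-\rho|^2dx
&=\int_I|\hat{\psi}-\hat{p}-\phi_{\rho}|^2dt
+\int_{\mathbb{R}\setminus I}|\phi_{\rho}|^2dt\\
&\leq\frac{4(1+2\kappa)^2}{h}R_n^2+(8\kappa^2+1)\Lambda^2Ch^{2\beta}.
\end{align*}
Taking expectations and applying Lemma \ref{lem-psi}, we obtain
\begin{equation*}
\operatorname{MISE}[\hat{\rho}_n]
\lesssim n^{-\varepsilon}\sqrt{\log n}+(\log n)^{-\beta}
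\lesssim(\log n)^{-\beta}.\qedhere
\end{equation*}
\end{proof}

When $\phi_{emp}$ has a zero in $I,$ one may prefer to set
$\hat{\rho}_n$ itself equal to zero instead of assigning a value to
$\hat{\psi}.$ This event lies in $\{D>1/2\},$ so its probability is at
most $4\ex[D^2].$ Since $2\pi\int\rho^2dx\leq\Lambda^2(2+C),$ the
bound \eqref{dbound} shows that Theorem \ref{thm-main} remains true
under this convention, or any other that keeps
$\int|\hat{\rho}_n|^2dx$ below a power of $\log n$ on that event.

\begin{proof}[Proof of Theorem \ref{thm-par}]
The right-hand side in Lemma \ref{lem-p} is now at most
$2\kappa R_n+\kappa\Lambda Lh^{\beta+1}.$ By Lemma \ref{lem-psi} its
second moment is $\lesssim h^{2\beta+2}.$ As $h^2=(\eta\log n)^{-1},$
this gives all three bounds.
\end{proof}

\end{document}
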